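\documentclass[twocolumn,prd]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Sharp GUP on the brane from the gravitational shock wave and lifetime of mini black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized uncertainty principle (GUP) is derived from the eikonal $S$-matrix of a photon and an electron, in any dimension and on a brane. We find the complete set of constraints on the uncertainties of their encounter, valid for all quantum states and with no adjustable coefficient. The two competing higher-dimensional forms of the GUP turn out to be opposite limits of one optimal inequality, and neither holds at all energies. Correlations can remove its high-energy branch but not the minimal length, which grows when the aperture of the beam is reduced. No Ricci-flat compactification suppresses the effect. Within the usual heuristic prescription for the temperature we obtain the remnant mass and two-sided bounds on the lifetime of mini black holes.
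\end{abstract}

\maketitle

\section{GUP in four dimensions}

That gravity should limit the resolution of Heisenberg's microscope was argued by Mead in 1964 \cite{Mead}. Two later versions of the argument are in common use. In \cite{AS} one adds to the quantum uncertainty the distance by which the photon drags the electron. In \cite{Sc} one adds the gravitational radius of the probe. Both give $\Delta x\gtrsim 1/(2\Delta E)+G_4\Delta E$, a form also met in string scattering \cite{Ve}.

Both are estimates. No quantum state is specified and the two errors are assumed to add, so a well chosen state might do better. With extra dimensions the two arguments even give different powers of $\Delta E$ \cite{MMN}, and this ambiguity has persisted \cite{KK,KKMN,Carr}. Our aim is to replace the estimates by inequalities that can be proved and cannot be improved. The dynamical assumption is the eikonal approximation. We use $\hbar=c=k_B=1$ and arrange the derivation so that it carries over to extra dimensions.

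Let $u=t-z$ and $v=t+z$. A photon of energy $k$ moving along the $z$ axis at $u=u_0$ has the exact field \cite{AiS}
\begin{gather}
ds^2=-du\,dv+k\Phi(b)\,\delta(u-u_0)\,du^2+d\mathbf b^2,\nonumber\\
-\nabla^2\Phi=16\pi G\,\delta(\mathbf b),\label{shock}
\end{gather}
where $\mathbf b$ is the transverse separation from the photon. In four dimensions $\Phi=8G_4\ln(R/b)$. The constant $R$ is the large distance at which the reference clocks are placed. We shall use only that
\begin{gather}
\Phi'<0,\qquad \Phi''>0,\qquad \Phi'''<0,\nonumber\\
\Phi(0^+)=\infty,\qquad\Phi(R)=0.\label{hyp}
\end{gather}
An electron wave proportional to $e^{-ipv}$ that crosses the front is multiplied by
\begin{equation}\label{S}
S=\exp\left[\,i\,p\,k\,\Phi(b)\right].
\end{equation}
The eikonal approximation takes Eq.~(\ref{S}) as the two-particle $S$-matrix, with $k$, $p$ and $b$ operators \cite{tH87}. It neglects spin, radiation and transverse motion during the crossing. Here $k$ is the light-front momentum $(E+p_z)/2$ of the photon, which is its energy for a narrow beam.

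We work with finite mixtures of smooth wave functions $\psi(k,p,\mathbf b)$ of compact support in $k,p,b>0$, a dense class of states. They may depend on further variables, such as those of an apparatus, and may be entangled in any way. If $\mathbf b$ has $d$ components, the observables of the microscope are
\begin{gather}
U=-i\partial_k,\qquad V=S^\dagger vS=v+k\Phi(b),\nonumber\\
\vartheta=\frac qk,\qquad q=-i\Big(\partial_b+\frac{d-1}{2b}\Big),
\end{gather}
with $v=-i\partial_p$. Thus $U$ is the arrival time of the incoming photon and $V$ locates the electron after the encounter. The operator $\vartheta$ is the radial inclination of the photon, and we call its spread $\Delta\vartheta$ the aperture. We write $\Delta E$ for the spread of $k$ and $\sigma=\langle b\rangle$ for the mean impact parameter, and assume $\sigma<R$. One has
\begin{gather}
[k,U]=i,\qquad [k,\vartheta]=0,\nonumber\\
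[V,U]=i\Phi(b),\qquad [V,\vartheta]=i\Phi'(b).\label{comm}
\end{gather}

The third relation is the commutator of ingoing and outgoing positions due to 't Hooft \cite{tH96}, see also \cite{VV}. De Haro inferred from this algebra a first-order correction to the Heisenberg relation \cite{dH}. The spread of the time delay on a fixed shock wave was studied in \cite{CRMT}, and an uncertainty relation for light rays shifted by a quantum source in \cite{FS}. To our knowledge the optimal bounds that follow from Eq.~(\ref{comm}) have not been determined.

To find them, put
\begin{gather*}
A=\frac{\Phi(\sigma)}{\Delta U},\qquad B=\frac{|\Phi'(\sigma)|}{\Delta\vartheta},\\
\hat U=\frac{U-\langle U\rangle}{\Delta U},\qquad
\hat\vartheta=-\frac{\vartheta-\langle\vartheta\rangle}{\Delta\vartheta},
\end{gather*}
and let $\tilde\rho=\mathrm{Re}\langle\hat U\hat\vartheta\rangle$. We apply Robertson's inequality $\Delta X\Delta Y\geq|\langle[X,Y]\rangle|/2$ twice. For the pair $k$ and $\hat U-\tilde\rho\hat\vartheta$ it gives $4\Delta E^2\Delta U^2(1-\tilde\rho^2)\geq1$, so that
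\[
\tilde\rho\leq\rho_0\equiv\left[1-(2\Delta E\Delta U)^{-2}\right]^{1/2}.
\]
For the pair $V$ and $\lambda\hat U+\mu\hat\vartheta$ with $\lambda,\mu\geq0$ it then gives
\begin{align}
2\Delta V\sqrt{\lambda^2+\mu^2+2\rho_0\lambda\mu}
&\geq\lambda\frac{\langle\Phi\rangle}{\Delta U}+\mu\frac{\langle|\Phi'|\rangle}{\Delta\vartheta}\nonumber\\
&\geq\lambda A+\mu B.\label{lm}
\end{align}
The last step is Jensen's inequality for the convex functions $\Phi$ and $|\Phi'|$. Now choose
\begin{gather*}
\rho=\min\{\rho_0,\,A/B,\,B/A\},\\
\lambda=A-\rho B,\qquad \mu=B-\rho A.
\end{gather*}
Either $\rho=\rho_0$ or $\lambda\mu=0$, so $\rho_0$ may be replaced by $\rho$ in Eq.~(\ref{lm}). With $Q=A^2-2\rho AB+B^2$ one finds $\lambda A+\mu B=Q$ and $\lambda^2+\mu^2+2\rho\lambda\mu=(1-\rho^2)Q$. Therefore \emph{every state obeys}
\begin{equation}\label{main}
\Delta E\,\Delta U\geq\frac12,\qquad
4\Delta V^2\geq\frac{A^2-2\rho AB+B^2}{1-\rho^2}.
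\end{equation}
The choices $\mu=0$ and $\lambda=0$ give the simpler consequences
\begin{equation}\label{two}
\Delta U\,\Delta V\geq\frac{\Phi(\sigma)}2,\qquad
\Delta\vartheta\,\Delta V\geq\frac{|\Phi'(\sigma)|}2.
\end{equation}
Further parallel photons do not help, since the shifts they cause commute with $k$, $U$ and $\vartheta$ and can be absorbed in $v$.

\emph{There are no other constraints: any positive numbers $\Delta E$, $\Delta U$, $\Delta\vartheta$, $\Delta V$ and $\sigma<R$ that satisfy Eq.~(\ref{main}) are approached arbitrarily closely by actual states.} To see this, write $k=k_0+\xi$ and $b=\sigma-\eta/k_0$, and take
\[
b^{(d-1)/2}\psi\propto f(\xi,\eta)\,g(p)
\]
with $f$ smooth and of compact support. Then $U=-i\partial_\xi$, and as $k_0\to\infty$ one has $b\to\sigma$, $-\vartheta\to-i\partial_\eta$ and
\[
V-k_0\Phi(\sigma)\to v+\Phi(\sigma)\,\xi+|\Phi'(\sigma)|\,\eta .
\]
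Let $f$ approach the real Gaussian in which $U$ and $-\vartheta$ have the prescribed spreads and the correlation coefficient $\rho$. If $C$ is their covariance matrix, that of $(\xi,\eta)$ is $C^{-1}/4$. Hence
\begin{gather*}
\mathrm{Var}\,\xi=\frac1{4\Delta U^2(1-\rho^2)}\leq\Delta E^2,\\
\mathrm{Var}\big(\Phi(\sigma)\xi+|\Phi'(\sigma)|\eta\big)=\frac{Q}{4(1-\rho^2)}\leq\Delta V^2.
\end{gather*}
The choice of $g$ gives $v$ any positive variance, which supplies what is missing in $\Delta V^2$. To supply what is missing in $\Delta E^2$, mix the state in equal parts with a copy in which $\xi$ is shifted by $\kappa$ and $v$ by $-\kappa\Phi(\sigma)$. This adds $\kappa^2/4$ to the variance of $k$. In the limit it leaves the distributions of $U$, $\vartheta$, $V$ and $b$ unchanged, which completes the proof.

In an ordinary microscope the state is a product of a state of the variable $k$ and a state of everything else. We call such states uncorrelated. With $\bar k=\langle k\rangle$ they satisfy
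\begin{gather*}
\Delta V^2=\mathrm{Var}(v+\bar k\Phi)+\Delta E^2\langle\Phi^2\rangle,\\
\Delta\vartheta^2=\langle k^{-2}\rangle\langle q^2\rangle-\langle k^{-1}\rangle^2\langle q\rangle^2\geq\Delta q^2/\bar k^2 .
\end{gather*}
Since $[v+\bar k\Phi,q]=i\bar k\Phi'$, the inequalities of Robertson and Jensen give
\begin{equation}\label{unc}
\Delta V^2\geq\Delta E^2\,\Phi(\sigma)^2+\frac{\Phi'(\sigma)^2}{4\Delta\vartheta^2}.
\end{equation}
The Gaussians above, with zero correlation and without the mixing, are uncorrelated. They approach equality in Eq.~(\ref{unc}) and in $\Delta E\Delta U\geq1/2$ together.

It remains to say what $\Delta x$ is. The electron leaves the front at the event with null coordinates $U$ and $V$. The rectangle with half-widths $\Delta U$ and $\Delta V$ has the extent $\Delta U+\Delta V$ both in $z$ and in $t$. Across the beam, the photon marks the position of the electron only to within their separation. We therefore define the resolution of the event as
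\begin{equation}\label{dx}
\Delta x=\max\{\Delta U+\Delta V,\ \sigma\}
\end{equation}
and consider $\Delta x<R$. Another relative weight of the two entries would change the numerical factors below, but not Eqs.~(\ref{main})--(\ref{unc}). As $\Phi$ and $|\Phi'|$ decrease, Eq.~(\ref{unc}) yields the GUP for uncorrelated states,
\begin{equation}\label{gup}
\Delta x\geq\frac1{2\Delta E}+\sqrt{\Delta E^2\,\Phi(\Delta x)^2+\frac{\Phi'(\Delta x)^2}{4\Delta\vartheta^2}}.
\end{equation}
It is optimal, as one sees by taking $\sigma=\Delta x$ in the extremal states. Letting $\Delta\vartheta\to\infty$ gives the best bound that does not refer to the aperture,
\begin{equation}\label{gup0}
\Delta x\geq\frac1{2\Delta E}+\Delta E\,\Phi(\Delta x).
\end{equation}
This confines $\Delta E$ between the roots
\begin{equation}\label{roots}
\Delta E_\mp=\left[\Delta x\pm\sqrt{\Delta x^2-2\Phi(\Delta x)}\right]^{-1}.
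\end{equation}

For a general state, Eq.~(\ref{two}) gives
\[
2\Delta U^2-2\Delta x\,\Delta U+\Phi(\Delta x)\leq0.
\]
The discriminant must be nonnegative and $\Delta U$ cannot exceed the larger root. Hence \emph{for every state}
\begin{equation}\label{all}
\Delta x\geq\ell,\qquad \Delta E\geq\Delta E_-(\Delta x),
\end{equation}
where $\ell$ is the unique solution of $\ell^2=2\Phi(\ell)$. Every pair $(\Delta x,\Delta E)$ that obeys Eq.~(\ref{all}) is approached. Indeed, start from the extremal state of Eq.~(\ref{gup0}) at $\Delta E_-$ and raise $\Delta E$ by the mixing described above. So the minimal length and the lower branch are universal, while the upper branch restricts only uncorrelated states.

In four dimensions Eq.~(\ref{gup0}) is the familiar relation with the coefficient $8G_4\ln(R/\Delta x)$. The second of Eqs.~(\ref{two}) becomes $\sigma\Delta V\geq4G_4/\Delta\vartheta$, which does not depend on $R$.

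\section{GUP in higher dimensions}

In $D=4+n$ dimensions the drag of the photon is estimated as $G_D\Delta E/r^n$, where $r$ is the size of the interaction region. The choice $r\sim1/\Delta E$ leads to a term $G_D\Delta E^{1+n}$ \cite{MMN,KK}. Identifying $r$ with the displacement itself leads to $(G_D\Delta E)^{1/(1+n)}$, the gravitational radius used in \cite{SC,Ma}. Both choices are reviewed in \cite{KKMN}. A term linear in $\Delta E$ is also widely used \cite{CD}. In our derivation there is no $r$ to choose.

For $n\geq1$ flat extra dimensions we may take $R=\infty$. The solution of Eq.~(\ref{shock}) is
\begin{equation}\label{flat}
\Phi=\frac{c_nG_D}{b^n},\qquad c_n=\frac{4\,\Gamma(n/2)}{\pi^{n/2}},
\end{equation}
and it satisfies Eq.~(\ref{hyp}). The GUP (\ref{gup}) becomes
\begin{equation}\label{gupD}
\Delta x\geq\frac1{2\Delta E}+\frac{c_nG_D}{\Delta x^n}\sqrt{\Delta E^2+\frac{n^2}{4\Delta\vartheta^2\Delta x^2}}.
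\end{equation}
Fix the aperture and let $X(\Delta E)$ be the value of $\Delta x$ at which equality holds. Since $X\geq1/(2\Delta E)$, the last term is $O(\Delta E^{1+n})$, so $2X\Delta E\to1$ as $\Delta E\to0$. Since $X^{1+n}\geq c_nG_D\Delta E$, one has $X\Delta E\to\infty$ as $\Delta E\to\infty$. Inserting these facts in Eq.~(\ref{gupD}) gives, with ratios tending to one,
\begin{equation}\label{limits}
X-\frac1{2\Delta E}\simeq
\begin{cases}
\beta\,G_D\Delta E^{1+n},&\Delta E\to0,\\[2pt]
(c_nG_D\Delta E)^{\frac1{1+n}},&\Delta E\to\infty,
\end{cases}
\end{equation}
where
\begin{equation}\label{beta}
\beta=\beta_0\sqrt{1+n^2/\Delta\vartheta^2},\qquad\beta_0=2^nc_n .
\end{equation}
Thus both proposals are limits of one inequality. The gravitational radius appears although no black hole has been assumed.

Because $X$ is approached by actual states, Eq.~(\ref{limits}) also shows that no single power can serve at all energies. Consider a relation $\Delta x\geq1/(2\Delta E)+\gamma\Delta E^\nu$ with any $\gamma>0$. It is violated at high energy if $\nu>1/(1+n)$ and at low energy if $\nu<1+n$. This excludes all three forms recalled above as global bounds on the resolution (\ref{dx}), even for uncorrelated states.

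\begin{table}[t]
\begin{tabular}{|c||c|c|c|c|}
\hline
~$n$~&~~$\beta_0$~~&~~$\ell$~~&~~$M_{min}$~~&~$M_{min}$ of \cite{MMN}~\\ \hline
2&5.09&1.26&0.528&0.0894\\
3&5.09&1.05&0.234&0.0450\\
4&6.48&0.966&0.104&0.0220\\
5&9.73&0.931&0.0461&0.0107\\
6&16.5&0.921&0.0207&0.00517\\
7&31.0&0.922&0.00935&0.00250\\ \hline
\end{tabular}
\caption{The low-energy coefficient, the minimal length and the remnant mass from Eqs.~(\ref{beta}), (\ref{ell}) and (\ref{rem}), in units with $G_D=1$.}
\end{table}

For arbitrary states, Eqs.~(\ref{all}) and (\ref{two}) give
\begin{equation}\label{ell}
\Delta x\geq\ell=(2c_nG_D)^{\frac1{2+n}},\qquad
\Delta x\geq\ell\Big(\frac n{4\Delta\vartheta}\Big)^{\frac1{2+n}}.
\end{equation}
The second bound is asymptotically optimal as $\Delta\vartheta\to0$, which follows by putting $\Delta E\Delta x=\Delta\vartheta^{-1/2}$ in Eq.~(\ref{gupD}). A sufficiently narrow beam therefore has a minimal length far above the Planck length $l_p=G_D^{1/(2+n)}$.

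One should ask whether the extremal states of Eq.~(\ref{gupD}) lie where Eq.~(\ref{S}) can be trusted. On this point we only give an estimate. A fixed accuracy is reached with $k_0\sim\Lambda\Delta V/\Phi(\sigma)$ and $p\sim\Lambda/\Delta V$, where $\Lambda$ is a fixed large number. The scattering angle in the center of mass is then of order $\sqrt{k_0p}\,|\Phi'|\sim\Lambda(\ell/\sigma)^{1+n/2}$, which is small for $\sigma\gg\ell$. This covers both limits in Eq.~(\ref{limits}) and the minimal length of a narrow beam. The value $\ell$ itself is an extrapolation of the eikonal approximation to the Planck scale.

\section{GUP on the brane}

In the ADD model \cite{ADD} the particles move on a brane, so that $d=2$. The brane sits at a point $y_0$ of a compact Ricci-flat space $K$ of dimension $n$, and $G_D=G_4\mathrm{Vol}(K)$. In \cite{MMN} the GUP was obtained by joining the four-dimensional and higher-dimensional forms at the size $L$ of $K$. The coefficient was estimated there as $\beta\sim10^{-4-n}$, which would make the effect negligible. We need no junction, because the shock wave on the brane is known exactly \cite{Em}.

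Let $f_j$ be real orthonormal eigenfunctions of $-\nabla_K^2$ with eigenvalues $m_j^2$ and $m_0=0$. Expanding Eq.~(\ref{shock}) in them gives
\begin{multline}\label{kk}
\Phi(b)=8G_4\ln\frac Rb\\
+8G_D\sum_{j\geq1}f_j(y_0)^2\left[K_0(m_jb)-K_0(m_jR)\right].
\end{multline}
The weights are nonnegative and $K_0(x)=\int_0^\infty e^{-x\cosh s}ds$, so Eq.~(\ref{hyp}) holds. Hence \emph{Eqs.~(\ref{main})--(\ref{all}), with $\Phi$ from Eq.~(\ref{kk}), are the optimal GUP on the brane at all scales below $R$.} The same applies to the Randall--Sundrum brane, whose profile has this form with a positive continuous weight \cite{Em}.

To bound $\Phi$, use $K_0(mb)=\frac12\int_0^\infty e^{-m^2s-b^2/4s}\,ds/s$ to write
\begin{equation}\label{heat}
\Phi(b)=4G_D\int_0^\infty\frac{ds}s\left(e^{-b^2/4s}-e^{-R^2/4s}\right)P(s).
\end{equation}
Here $P(s)=\sum_{j\geq0}f_j(y_0)^2e^{-m_j^2s}$ is the heat kernel of $K$ at coincident points. The zero mode gives $P\geq1/\mathrm{Vol}(K)$. By the theorem of Cheeger and Yau \cite{CY}, $P\geq(4\pi s)^{-n/2}$ on any complete $n$-manifold with nonnegative Ricci curvature. Thus for $b\leq R$
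\begin{equation}\label{low}
\Phi(b)\geq\max\Big\{8G_4\ln\frac Rb,\ c_nG_D\big(b^{-n}-R^{-n}\big)\Big\}.
\end{equation}
Differentiating Eq.~(\ref{heat}) shows in the same way that $|\Phi'|\geq nc_nG_Db^{-n-1}$. Up to the reference term $R^{-n}$, the GUP on the brane is therefore at least as strong as Eq.~(\ref{gupD}), whatever the size and shape of $K$.

For a square torus of side $L$, the image sum is bounded by its central term plus an integral, which gives $P\leq[(4\pi s)^{-1/2}+L^{-1}]^n$. Consequently
\begin{equation}\label{up}
\Phi(b)\leq8G_4\ln\frac Rb+G_D\sum_{j=1}^n\binom nj\frac{c_j}{L^{n-j}\,b^j}
\end{equation}
for $b\leq R$, and $|\Phi'|$ is bounded by the modulus of the derivative of the right-hand side. For $R\geq L\gg b$, Eqs.~(\ref{low}) and (\ref{up}) reproduce Eq.~(\ref{flat}) with relative errors of order $b/L$ and $(b/L)^n\ln(R/b)$. For $b\gg L$ they reproduce the four-dimensional profile up to $O(G_4L/b)$.

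With $l_p^{-1}\sim$ TeV one has $(L/l_p)^n\sim10^{32}$, so Table I applies to the ADD brane for any realistic $R$. In particular $\beta\geq\beta_0>5$. The junction condition of \cite{MMN} itself makes $\beta$ proportional to $G_4L^n/G_D$, which equals one. The small value quoted there is not compatible with this identity.

\section{Emission of a brane-localized black hole}

To pass to black holes we adopt the prescription of \cite{ACS,CD,MMN}. It is heuristic, and the results of this section are conditional on it. For a black hole of radius $r\ll L$ one sets $\Delta x=2r$ and $T=(1+n)\Delta E/\pi$, where $\Delta E$ is a boundary value allowed by the GUP. By Eq.~(\ref{all}) the allowed values form a half-line, so the only such value is $\Delta E_-$. With Eq.~(\ref{flat}) one gets
\begin{equation}\label{temp}
T=\frac{1+n}{4\pi r}\,h,\quad h=\frac2{1+\sqrt{1-w}},\quad w=\Big(\frac\ell{2r}\Big)^{2+n}.
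\end{equation}
The emission ends at $r=\ell/2$, where the temperature is twice the Hawking value. The remnant has the mass
\begin{equation}\label{rem}
M_{min}=\frac{(2+n)\,\Omega_{2+n}}{16\pi G_D}\Big(\frac\ell2\Big)^{1+n},
\end{equation}
with $\Omega_{2+n}$ the area of the unit $(2+n)$-sphere.

The Stefan--Boltzmann losses on the brane and in the bulk are proportional to $r^2T^4$ and $r^{D-2}T^D$ \cite{EHM,MMN}. Hence
\[
\frac{dM}{dt}=-\frac a{r^2}\left[(1-\epsilon)h^4+\epsilon h^D\right],
\]
where $a$ is a constant and $\epsilon$ is the fraction of the power that goes into the bulk without the GUP. Let $t_0$ be the lifetime without the GUP of a black hole of initial mass $M$, and let $x=(M_{min}/M)^{1/(1+n)}$. Since $M\propto r^{1+n}$, the time needed to reach the remnant is given by
\begin{equation}\label{life}
\frac t{t_0}=(3+n)\int_x^1\frac{s^{2+n}\,ds}{(1-\epsilon)h^4+\epsilon h^D},
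\end{equation}
where $w=(x/s)^{2+n}$.

The integral can be bounded without knowing $a$ or $\epsilon$. From $w=4(h-1)/h^2$ follows the identity
\[
h^{-4}=1-w+\frac{w^2}{16}\left[2-(h-1)^2\right].
\]
As $1\leq h\leq2$, this gives $1-w\leq h^{-4}\leq1-w+w^2/8$. Bernoulli's inequality then gives $h^{-D}\geq1-Dw/4$. The denominator in Eq.~(\ref{life}) lies between $h^4$ and $h^D$, and the term $w^2/8$ contributes at most $x^{3+n}/4$. Writing $J=(3+n)x^{2+n}(1-x)$, we obtain
\begin{equation}\label{bounds}
J+\frac34x^{3+n}\leq1-\frac t{t_0}\leq\frac D4J+x^{3+n}.
\end{equation}
For heavy black holes, $h=1+w/4+O(w^2)$ fixes the leading term,
\begin{equation}
1-\frac t{t_0}=(3+n)\Big(1+\frac{n\epsilon}4\Big)x^{2+n}+O(x^{3+n}).
\end{equation}

The example considered in \cite{MMN} is $n=2$ with an initial mass of ten Planck masses, for which practically no change of the lifetime was found. Here $x\simeq0.375$, and Eq.~(\ref{bounds}) shows that the lifetime is shortened by between $6.7\%$ and $10.1\%$. The remnant is about six times heavier than was estimated there.

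\section{Conclusion}

Within the eikonal approximation we have determined exactly which uncertainties a photon--electron encounter can have, Eq.~(\ref{main}). The GUP follows with the canonical commutators left undeformed, and its gravitational term is the shock-wave profile evaluated at the resolution itself. One formula covers four dimensions, higher dimensions and the brane. It contains the two rival higher-dimensional forms as limits, and it shows that large Ricci-flat extra dimensions do not suppress the effect.

It was asked in \cite{MMN} why black hole emission should select the lower of the two values of $\Delta E$, and what the status of the higher one is. Equation~(\ref{all}) gives an answer. The lower value bounds all states. The higher one can be exceeded at no cost in resolution by correlating the photon energy with the initial position of the electron, and a classical correlation suffices.

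Our inequalities concern the statistical spread of an event, time included. They do not bound a single spatial coordinate taken alone. Near $\Delta x=\ell$ radiation, string effects and collapse may change the numbers. Finally, the link between $\Delta E$ and the black hole temperature remains an assumption, and we have not derived it from the field theory of the emission.

\end{document}
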